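\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Hypo}[The]{Assumption}
\newtheorem{Rem}[The]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xc}{\check{X}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ber}{Ber}

\title[The largest eigenvalue of sparse Wigner matrices]{A short proof of the upper tail large deviations for the largest eigenvalue of supercritical sparse Wigner matrices}
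\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take an $n\times n$ symmetric matrix with independent sub-Gaussian entries and keep each entry with probability $p$, where $\log n\ll np\ll n$. Augeri and Basak determined the upper tail of its largest eigenvalue on the exponential scale $np$. We give a short proof of their theorem under the same hypotheses. Cutting the top eigenvector after a suitable number of its largest coordinates reduces the problem to the tail of one explicit quadratic expression in the entries, and a single Chernoff bound for this expression gives both branches of the rate function. No local law is needed: it is replaced by the permutation invariance of the model and the global semicircle law.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Setup and main results}
When the mean degree of a random network grows faster than the logarithm of its size, the largest eigenvalue typically sits at the edge of the semicircle law. Augeri and Basak \cite{AB} found the probability that it takes a larger value, and showed that two mechanisms compete to produce this event: one heavy vertex, or a small clique with heavy edges. Their proof is long and passes through an isotropic local law. The purpose of this paper is to prove the same theorem in a few pages, using only classical concentration inequalities and known facts on the typical spectrum.

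\begin{Def}[Sparse Wigner matrix]\label{def:model}
Let $G$ and $\Xi=(\xi_{i,j})$ be independent $n\times n$ symmetric matrices, each with independent entries on and above the diagonal. The $\xi_{i,j}$ are $\Ber(p)$. The off-diagonal entries of $G$ share one centred law of variance one, and its diagonal entries share another centred law; neither law depends on $n$. We put
\[
d:=np,\qquad X_{i,j}:=\xi_{i,j}G_{i,j}/\sqrt d .
\]
\end{Def}

\begin{Hypo}[Sub-Gaussian entries]\label{hyp}
The functions $\Lambda_{i,j}(t):=\log\EE e^{tG_{i,j}}$ satisfy $\Lambda_{i,j}(t)\le Ct^2$ on $\RR$ for some $C<\infty$. Moreover the two limits below exist and obey the stated inequality:
\[
\alpha:=\lim_{t\to+\infty}\frac{2\Lambda_{1,1}(t)}{t^2},\qquad
\beta:=\lim_{t\to+\infty}\frac{2\Lambda_{1,2}(t)}{t^2}\ \ge\ \limsup_{t\to-\infty}\frac{2\Lambda_{1,2}(t)}{t^2}.
\]
\end{Hypo}

\begin{Def}[Rate function]\label{def:rate}
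Let $\sigma_{\rm sc}$ be the semicircle law on $[-2,2]$. For $\lambda>2$ let $m(\lambda):=\int(\lambda-x)^{-1}\sigma_{\rm sc}(dx)$, a decreasing function which satisfies $m(\lambda)+1/m(\lambda)=\lambda$. With $L(\theta):=\EE e^{\theta G_{1,2}^2}$ and $h_L(s):=\sup_{\theta\in\RR}\{\theta s-L(\theta)+1\}$, set
\[
\widehat I(\lambda):=\inf\Big\{\frac{r^2}{2\alpha}+h_L(s):\ r+m(\lambda)s=\lambda,\ r\ge0,\ s\ge1\Big\},\qquad
I(\lambda):=\min\Big\{\frac1{4\beta m(\lambda)^2},\widehat I(\lambda)\Big\}.
\]
Here $0/0=0$ and $x/0=+\infty$ for $x>0$. In particular $\widehat I(\lambda)=h_L(\lambda/m(\lambda))$ if $\alpha=0$.
\end{Def}

We write $\lambda_W$ for the largest eigenvalue of a symmetric matrix $W$.

\begin{The}[{Augeri and Basak \cite[Theorem 1.4]{AB}}]\label{thm:main}
Suppose that $\log n/n\ll p\ll1$ and that Assumption \ref{hyp} holds. Then for every $\lambda>2$,
\[
\lim_{n\to\infty}\frac1{np}\log\PP(\lambda_X>\lambda)=-I(\lambda).
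\]
\end{The}

\begin{Rem}
We use no result of \cite{AB}. The external results that we do use are stated in Section \ref{sec:inputs}. The companion theorems of \cite{AB}, on the conditional structure of the matrix and on adjacency matrices, are not considered here.
\end{Rem}

\subsection{Background and related works}
Large deviations of the top eigenvalue were first obtained for the Gaussian ensemble \cite{BDG}, and later for entries with tails heavier than Gaussian \cite{Aug}. Dense sub-Gaussian matrices were treated by means of spherical integrals in \cite{GH,AGH,CDG}, and networks of bounded mean degree in \cite{GN,GHN}. To our knowledge, \cite{AB} contains the only previous proof of Theorem \ref{thm:main}.

Several of our ideas come from that paper. These are the two scenarios for the lower bound, the splitting of the eigenvector into a localised and a flat part, and the observation that convex functions with flat gradients concentrate at a speed faster than $np$, because their Efron--Stein variance is controlled by an edge density. The separate treatment of large entries, the Gaussian linearisation of squares and the role of the $\ell^4$ norm also appear there. Delocalisation had been combined with Efron--Stein type inequalities earlier in \cite{LMZ}. Fixing the localised part of the eigenvector, at a negligible cost in entropy, is also a key step in \cite{CDG}.

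The proof is shorter than that of \cite{AB} for four reasons.
\begin{enumerate}
\item[(i)] We maximise the quadratic form over the flat part instead of solving the eigenvector equation. No minor has to be inverted. Hence we need no bound on multiplicities, no localisation estimate, no decoupling, and no preliminary theorem for bounded entries.
\item[(ii)] The resolvent enters only through its expectation, which is determined by symmetry. Lemma \ref{lem:mean} takes the place of the isotropic local law.
\item[(iii)] Both vectors in the relevant edge density are flat at one and the same scale. A single union bound (Lemma \ref{lem:eta}) then replaces a multiscale argument.
\item[(iv)] The diagonal, the clique and the degrees are put in one Laplace transform. An explicit choice of the Chernoff parameter replaces the analysis of a variational problem in many variables.
\end{enumerate}

\subsection{Notational conventions}
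The hypotheses of Theorem \ref{thm:main} are in force throughout, and limits are taken as $n\to\infty$ unless indicated otherwise. A quantity is $e^{-\omega(d)}$ if, for every $K$, it is at most $e^{-Kd}$ for all large $n$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_q$ for the $\ell^q$ norm, and $\PP_Y,\EE_Y$ for integration over $Y$ alone. Functions of symmetric matrices are defined through the spectral theorem. We fix $C_0$ such that $\PP(|G_{i,j}|>t)\le2e^{-t^2/C_0}$ for all $i,j$ and $t\ge0$, as Assumption \ref{hyp} allows.

\subsection*{Organisation of the rest of the paper}
Section \ref{sec:outline} deduces the theorem from two propositions. Their lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:flat} establishes a concentration estimate over flat vectors, and Section \ref{sec:upper} proves the upper bounds. Two routine lemmas are proved in the appendix.

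\section{Outline of the proof}\label{sec:outline}

\subsection{The block decomposition}
Set $k:=\lceil(d/\log n)^{2/3}\rceil$ and $N:=n-k$. Then $k\to\infty$, $N\sim n$, and
\begin{equation}\label{eq:k}
k\log n\ \ll\ d\ \ll\ k^2\log(1/p).
\end{equation}
The first relation is clear. For the second, $k^2\log(1/p)/d\ge(d/\log n)^{1/3}\log(1/p)/\log n$. If $d\le\sqrt n$, this diverges because $\log(1/p)\ge\frac12\log n$. If $d>\sqrt n$, it diverges because $(d/\log n)^{1/3}\gg\log n$.

The first relation in \eqref{eq:k} makes union bounds over $k$-sparse vectors free on the scale $d$. The second makes dense subgraphs on $k$ vertices too costly on that scale. Write
\[
X=\begin{pmatrix}X_{[k]}&\Xc^{\sf T}\\ \Xc&Y\end{pmatrix},
\]
where $X_{[k]}$ is $k\times k$ and $Y$ is $N\times N$. The three blocks are independent. For $v\in\RR^k$, $w\in\RR^N$, $u=(v,w)$, $y=\Xc v$ and $\nu\in\RR$,
\begin{equation}\label{eq:block}
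\la u,(X-\nu)u\ra=\la v,X_{[k]}v\ra-\nu\|v\|^2+2\la y,w\ra+\la w,(Y-\nu)w\ra .
\end{equation}
For typical $Y$ and $\nu>2$, the maximum over $w$ of the last two terms is $\la y,(\nu-Y)^{-1}y\ra$, which should be close to $m(\nu)\|y\|^2$. This suggests defining, for $\mu>2$,
\[
T_\mu(v):=\la v,X_{[k]}v\ra+m(\mu)\|\Xc v\|^2,\qquad
\pi_n(\mu):=\sup_{v\in\RR^k,\ \|v\|=1}\PP\big(T_\mu(v)>\mu\big).
\]

\subsection{The two main steps}
The first step removes the eigenvalue from the problem, and the second is a computation with independent variables.

\begin{Pro}\label{prop:reduce}
Let $\lambda,\mu>2$.
\begin{enumerate}
\item[(a)] If $\mu>\lambda$, there is $c>0$ such that $\PP(\lambda_X>\lambda)\ge c\,\pi_n(\mu)-e^{-\omega(d)}$.
\item[(b)] If $\mu<\lambda$, then $\PP(\lambda_X>\lambda)\le e^{o(d)}\pi_n(\mu)+e^{-\omega(d)}$.
\end{enumerate}
\end{Pro}

\begin{Pro}\label{prop:pi}
For every $\mu>2$, $d^{-1}\log\pi_n(\mu)\to-I(\mu)$.
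\end{Pro}

We use the rate function in a dual form, proved in Appendix \ref{app}. Let
\begin{equation}\label{eq:ell}
\ell(\theta):=L(\theta)-1-\theta=\sum_{q\ge2}\frac{\theta^q}{q!}\,\EE G_{1,2}^{2q}\in[0,+\infty],\qquad\theta\ge0 .
\end{equation}

\begin{Lem}\label{lem:dual}
For $\mu>2$ and $\kappa:=m(\mu)^{-2}$,
\[
\widehat I(\mu)=\max_{\theta\ge0}\big\{\kappa(\theta-\alpha\theta^2/2)-\ell(\theta)\big\},
\]
and the maximum is attained at some $\theta_1>0$. The function $I$ is finite and continuous on $(2,\infty)$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $2<\mu<\lambda<\mu'$. Since $I$ is finite, Propositions \ref{prop:reduce} and \ref{prop:pi} show that all limit points of $d^{-1}\log\PP(\lambda_X>\lambda)$ lie in $[-I(\mu'),-I(\mu)]$. Let $\mu$ and $\mu'$ tend to $\lambda$.
\end{proof}

\subsection{Results from the literature}\label{sec:inputs}
In (F1)--(F3), $W$ is an $N\times N$ symmetric matrix whose entries on and above the diagonal are independent and centred, and $C,c>0$ are numerical constants.

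\begin{enumerate}
\item[(F1)] \emph{Semicircle law} \cite[Theorem 2.9]{BS}. Suppose that all entries have variance $1/N$ and that $N^{-1}\sum_{i,j}\EE[W_{i,j}^2\one_{|W_{i,j}|>\eps}]\to0$ for every $\eps>0$. Then $N^{-1}\EE\Tr f(W)\to\int f\,d\sigma_{\rm sc}$ for bounded continuous $f$. By the Hoffman--Wielandt inequality, the diagonal variances need only be $O(1/N)$.

\item[(F2)] \emph{Typical norm, bounded entries} \cite[Theorem 2.7 and the display before it]{BBK}. If $\EE W_{i,j}^2\le1/N$ and $|W_{i,j}|\le1/q$ with $1\le q\le N^{1/20}$, then $\EE\|W\|\le2+C\sqrt{\log N}/q$, and $\PP(|\|W\|-\EE\|W\||\ge t)\le2e^{-cq^2t^2}$ for $t\ge0$. In particular $\EE(\|W\|-2)_+\to0$ if $q\gg\sqrt{\log N}$.

\item[(F3)] \emph{Typical norm, Gaussian entries} \cite[Theorem 1.1]{BvH}. If the $W_{i,j}$ are Gaussian with variances $b_{i,j}^2\le1$, then $\EE\|W\|\le C\big(\max_i(\sum_jb_{i,j}^2)^{1/2}+\sqrt{\log N}\big)$.

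\item[(F4)] \emph{Exponential Efron--Stein inequality} \cite[Theorem 2, with $\lambda=t$ and $\theta=1/(2t)$]{BLM03}. Let $Z$ be a bounded function of finitely many independent variables. Let $Z_i'$ be its value after resampling the $i$-th variable, and let $V^+:=\sum_i\EE'(Z-Z_i')_+^2$, where $\EE'$ integrates the new variables. Then $\EE e^{t(Z-\EE Z)}\le\EE e^{2t^2V^+}$ for all $t>0$.

\item[(F5)] \emph{Gaussian concentration} \cite[Theorem 5.5]{BLM13}. If $Z$ is a $\mathsf L$-Lipschitz function of a standard Gaussian vector, then $\EE e^{t(Z-\EE Z)}\le e^{t^2\mathsf L^2/2}$ for all $t\in\RR$.
\end{enumerate}

\section{Large deviation lower bound}\label{sec:lower}

\subsection{The expected resolvent}
For $\nu>2$ define
\[
\varphi_\nu(x):=\frac1{\nu-\min(x,2)},\qquad C_\nu:=\frac1{\nu-2}.
\]
The function $\varphi_\nu$ is Lipschitz with values in $(0,C_\nu]$, and every symmetric matrix $W$ satisfies
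\begin{equation}\label{eq:phi}
W-\nu=-\varphi_\nu(W)^{-1}+(W-2)_+ .
\end{equation}
Let $\be:=N^{-1/2}(1,\dots,1)\in\RR^N$.

\begin{Lem}\label{lem:mean}
Let $W$ be defined like $Y$, but with the two laws of the entries of $G$ replaced by fixed centred laws of finite variance, the off-diagonal variance being $\sigma^2\in(0,1]$. Then there are numbers $m_n$ such that
\[
\big|\EE\la y,\varphi_\nu(W)y\ra-m_n\|y\|^2\big|\le C_\nu\la\be,y\ra^2\qquad\text{for all }y\in\RR^N,
\]
and $\lim m_n\le m(\nu)$, with equality if $\sigma=1$.
\end{Lem}

\begin{proof}
The matrix $\EE\varphi_\nu(W)$ commutes with all permutation matrices. It is therefore equal to $m_n(\mathrm{Id}-\be\be^{\sf T})+m_n'\be\be^{\sf T}$, and its eigenvalues $m_n,m_n'$ lie in $[0,C_\nu]$. This gives the inequality, and also $m_n=N^{-1}\EE\Tr\varphi_\nu(W)+O(1/N)$. Since $d\to\infty$, the matrix $\sigma^{-1}\sqrt{n/N}\,W$ satisfies the Lindeberg condition in (F1). Hence
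\[
m_n\to\int\varphi_\nu(\sigma x)\,\sigma_{\rm sc}(dx)=\sum_{j\ge0}\frac{\sigma^{2j}}{\nu^{2j+1}}\int x^{2j}\sigma_{\rm sc}(dx).
\]
The series increases with $\sigma$ and equals $m(\nu)$ at $\sigma=1$.
\end{proof}

\subsection{Large deviation estimates}
For $q\in(0,1)$ let $\Lambda^q_{i,j}(t):=\log\big(1+q(e^{\Lambda_{i,j}(t)}-1)\big)$. Thus $\Lambda^p_{i,j}$ is the log-Laplace transform of $\xi_{i,j}G_{i,j}$.

\begin{Lem}\label{lem:dilute}
\begin{enumerate}
\item[(a)] For $t\ge0$, $d^{-1}\Lambda^p_{1,1}(t\sqrt d)\to\alpha t^2/2$ and $d^{-1}\Lambda^p_{1,2}(t\sqrt d)\to\beta t^2/2$.
\item[(b)] Let $\alpha'>\alpha$ and $\beta'>\beta$. For all small enough $q$, we have $\Lambda^q_{1,1}(t)\le\alpha't^2/2$ for every $t\ge0$, and $\Lambda^q_{1,2}(t)\le\beta't^2/2$ for every $t\in\RR$.
\item[(c)] For every $\eps>0$, $\sup_{\|v\|\le1}\PP(|\la\be,\Xc v\ra|>\eps)\le e^{-\omega(d)}$.
\end{enumerate}
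\end{Lem}

\begin{proof}
Drop the indices. We have $\Lambda\ge0$ by Jensen's inequality, so $\Lambda+\log q\le\Lambda^q\le\Lambda$. This proves (a), because $\log(1/p)\ll d$. It also proves (b) for $|t|\ge M$, with $M$ large and independent of $q$. For $|t|\le M$ we use instead
\begin{equation}\label{eq:small}
\Lambda^q(t)\le q(e^{\Lambda(t)}-1)\le C(M)\,q\,t^2 .
\end{equation}
For (c), fix $K\in\RR$. Then $Kd\la\be,\Xc v\ra=\sum_{i>k,\,j\le k}t_j\xi_{i,j}G_{i,j}$ with $t_j:=Kv_j\sqrt{d/N}$, and $|t_j|\le1$ for large $n$. By \eqref{eq:small}, $\log\EE e^{Kd\la\be,\Xc v\ra}\le C(1)K^2pd=o(d)$. Now apply Markov's inequality with $K$ large of either sign.
\end{proof}

We also need the following one-sided form of the G\"artner--Ellis lower bound \cite[Section 2.3]{DZ}. Its standard proof is recalled in Appendix \ref{app}.

\begin{Lem}\label{lem:tilt}
Suppose that $d^{-1}\log\EE e^{\theta dU_n}\to\psi(\theta)$ for all $\theta>0$, where $\psi\in C^1([0,\infty))$ and $\psi'(\theta)\to\infty$ as $\theta\to\infty$. Let $\psi^*(x):=\sup_{\theta\ge0}\{\theta x-\psi(\theta)\}$. Then for every $x\ge\psi'(0)$,
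\[
\liminf d^{-1}\log\PP(U_n>x)\ge-\psi^*(x).
\]
\end{Lem}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition \ref{prop:reduce}(a)]
Fix a unit vector $v$, and put $y:=\Xc v$ and $Q:=\la y,\varphi_\lambda(Y)y\ra$. Take $w=\varphi_\lambda(Y)y$ and $\nu=\lambda$ in \eqref{eq:block}. By \eqref{eq:phi},
\begin{equation}\label{eq:test}
\la u,(X-\lambda)u\ra\ge\la v,X_{[k]}v\ra-\lambda+Q .
\end{equation}
The variable $Q':=Q+C_\lambda\la\be,y\ra^2$ lies in $[0,2C_\lambda\|y\|^2]$. By Lemma \ref{lem:mean}, $\EE_YQ'\ge m_n\|y\|^2$, where $m_n\to m(\lambda)>m(\mu)$. Therefore, for large $n$ and whatever the value of $y$,
\[
\PP_Y\big(Q'\ge m(\mu)\|y\|^2\big)\ge c:=\frac{m(\lambda)-m(\mu)}{4C_\lambda}.
\]
Suppose that this event occurs, that $T_\mu(v)>\mu$, and that $C_\lambda\la\be,y\ra^2\le\mu-\lambda$. Then the right side of \eqref{eq:test} is positive, so $\lambda_X>\lambda$. The last two conditions do not involve $Y$. By Lemma \ref{lem:dilute}(c) we get $\PP(\lambda_X>\lambda)\ge c\,\PP(T_\mu(v)>\mu)-e^{-\omega(d)}$, uniformly in $v$.
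\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pi} (lower bound)]
Write $m=m(\mu)$ and $\kappa=m^{-2}$, so that $\mu/m=1+\kappa$.

\smallskip
\emph{A heavy vertex.} Let $v$ be the first basis vector and $R\ge1$. Then
\[
\frac{T_\mu(v)}m\ge U_n:=\frac{X_{1,1}}m+\frac1d\sum_{i>k}\xi_{i,1}\min(G_{i,1}^2,R).
\]
By independence and Lemma \ref{lem:dilute}(a), Lemma \ref{lem:tilt} applies to $U_n$ with
\[
\psi_R(\theta)=\kappa\alpha\theta^2/2+\EE e^{\theta\min(G_{1,2}^2,R)}-1,\qquad\psi_R'(0)\le1 .
\]
Hence $\liminf d^{-1}\log\pi_n(\mu)\ge-s$, where $s:=\inf_R\psi_R^*(1+\kappa)$. The sets
\[
\{\theta\ge0:(1+\kappa)\theta-\psi_R(\theta)\ge s\}
\]
are nonempty, compact and decreasing in $R$, so they have a common point $\theta$. Monotone convergence and Lemma \ref{lem:dual} give $s\le\kappa(\theta-\alpha\theta^2/2)-\ell(\theta)\le\widehat I(\mu)$.

\smallskip
\emph{A heavy clique.} We may assume $\beta>0$. Fix $j\ge2$, and let $v$ equal $j^{-1/2}$ on the first $j$ coordinates and zero elsewhere. By Lemma \ref{lem:dilute}(a), Lemma \ref{lem:tilt} applies to $U_n:=\la v,X_{[k]}v\ra$ with $\psi(\theta)=\beta_j\theta^2$, where $\beta_j:=\beta(1-1/j)+\alpha/(2j)$. The variable $\|\Xc v\|^2$ is independent of $U_n$. It is a sum of $N$ i.i.d.\ terms with mean $1/n$ and second moment $O(p/d^2)$, so it tends to $1$ in probability. As $\mu=m+1/m$, for every $\delta>0$ we have
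\[
\pi_n(\mu)\ge\PP(U_n>1/m+\delta)\,\PP(m\|\Xc v\|^2\ge m-\delta)\ge\exp\Big(-\frac{(1/m+\delta)^2}{4\beta_j}\,d-o(d)\Big).
\]
Letting $\delta\to0$ and $j\to\infty$ gives $\liminf d^{-1}\log\pi_n(\mu)\ge-1/(4\beta m^2)$.
\end{proof}

\section{Concentration over flat vectors}\label{sec:flat}

In this section we only deal with the block $Y$, and we relabel its indices as $1,\dots,N$. For $y\in\RR^N$ and $\nu>2$ define
\[
\cD:=\{w\in\RR^N:\|w\|\le1,\ \|w\|_\infty^2\le1/k\},\qquad
F_{\nu,y}(W):=\max_{w\in\cD}\big\{2\la y,w\ra+\la w,(W-\nu)w\ra\big\}.
\]

\begin{Pro}\label{prop:flat}
For $2<\mu<\nu$ and $\eps>0$,
\[
\sup_{y\in\RR^N}\PP\Big(F_{\nu,y}(Y)>m(\mu)\|y\|^2+C_\nu\la\be,y\ra^2+\eps\Big)\le e^{-\omega(d)}.
\]
\end{Pro}

The gain over the usual speed $d$ comes from the smallness of the edge density
\[
\eta:=\max_{w\in\cD}\sum_{i,j=1}^N\xi_{i,j}w_i^2w_j^2\in[0,1].
\]

\begin{Lem}\label{lem:eta}
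For every $K>0$, $\log\EE e^{Kd\eta}=o(d)$.
\end{Lem}

\begin{proof}
For $w\in\cD$, the vector $(w_i^2)$ lies in the polytope $\{x\in[0,1/k]^N:\sum_ix_i\le1\}$. Its extreme points are the vectors $k^{-1}\one_\cS$ with $|\cS|\le k$. By bilinearity,
\[
\eta\le\max_{|\cS|=|\cT|=k}\ k^{-2}\sum_{i\in\cS,\,j\in\cT}\xi_{i,j}.
\]
Each sum involves at most $k^2$ independent Bernoulli variables, each at most twice. So for $\delta>0$,
\[
\PP(\eta>\delta)\le n^{2k}\,2^{k^2}p^{\delta k^2/2}\le e^{-\omega(d)},
\]
by \eqref{eq:k} and $p\to0$. Thus $\EE e^{Kd\eta}\le e^{K\delta d}+o(1)$, and $\delta$ is arbitrary.
\end{proof}

Given $R\ge1$, put $\widehat G_{i,j}:=G_{i,j}\one_{|G_{i,j}|>R}$ and write $Y=A+B$, where
\[
B_{i,j}:=\xi_{i,j}\big(\widehat G_{i,j}-\EE\widehat G_{i,j}\big)/\sqrt d .
\]
Then $A_{i,j}=\xi_{i,j}H_{i,j}/\sqrt d$, where $H_{i,j}$ is the centred version of $G_{i,j}\one_{|G_{i,j}|\le R}$. We have $|H_{i,j}|\le2R$, and we always take $R$ so large that $\EE H_{1,2}^2\in(0,1]$.

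\subsection{The bounded part}

\begin{Lem}\label{lem:A}
For each such $R$, Proposition \ref{prop:flat} holds with $A$ in place of $Y$.
\end{Lem}

\begin{proof}
Let $Z:=F_{\nu,y}(A)$. We first bound its mean. By \eqref{eq:phi} and completion of the square,
\[
Z\le\la y,\varphi_\nu(A)y\ra+(\lambda_A-2)_+ .
\]
The diagonal part of $A$ has norm at most $2R/\sqrt d$. The off-diagonal part satisfies the hypotheses of (F2) with $q=\min(\sqrt d/(2R),N^{1/20})\gg\sqrt{\log N}$. Hence $\EE(\lambda_A-2)_+\to0$. Since $m(\nu)<m(\mu)$, Lemma \ref{lem:mean} shows that for large $n$ and all $y$,
\begin{equation}\label{eq:EZ}
\EE Z\le m(\mu)\|y\|^2+C_\nu\la\be,y\ra^2+\eps/2 .
\end{equation}

Next let $w\in\cD$ attain the maximum defining $Z$. Replacing $A_{i,j}=A_{j,i}$ by an independent copy $A_{i,j}'$ lowers $Z$ by at most $(1+\one_{i\ne j})|w_iw_j|\,|A_{i,j}-A'_{i,j}|$. Also
\[
\EE'(A_{i,j}-A_{i,j}')^2=A_{i,j}^2+\EE A_{i,j}^2\le4R^2(\xi_{i,j}+p)/d .
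\]
Summing over $i\le j$ gives $V^+\le8R^2(\eta+p)/d$. By (F4) and Lemma \ref{lem:eta}, for every $K>0$,
\[
\EE e^{Kd(Z-\EE Z)}\le\EE e^{16K^2R^2d(\eta+p)}=e^{o(d)},
\]
uniformly in $y$. Thus $\PP(Z-\EE Z>\eps/2)\le e^{-\omega(d)}$, and we conclude by \eqref{eq:EZ}.
\end{proof}

\subsection{The large entries}
Let $M(W):=\max_{w\in\cD}\la w,Ww\ra$, a convex function of $W$.

\begin{Lem}\label{lem:B}
For every $K>0$ and all sufficiently large $R$, we have $\EE e^{KdM(B)}\le e^{2d}$ for large $n$.
\end{Lem}

\begin{proof}
We compare $B$ with a much sparser Gaussian matrix, using symmetrisation and the contraction principle (see \cite[Chapter 4]{LT}). Let $\widehat G'$ be an independent copy of $\widehat G$, and let $D_{i,j}:=\xi_{i,j}(\widehat G_{i,j}-\widehat G'_{i,j})$. Jensen's inequality gives $\EE e^{KdM(B)}\le\EE e^{KdM(D/\sqrt d)}$.

A standard Gaussian variable $\gamma$ satisfies $\PP(|\gamma|>s)\ge c_0e^{-s^2}$ for all $s\ge0$, with $c_0>0$. Set $\tau:=\sqrt{8C_0}$ and $\rho:=4c_0^{-1}e^{-R^2/(2C_0)}$. Then for all $t\ge0$,
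\begin{equation}\label{eq:dom}
\PP(|D_{i,j}|>t)\le2p\,\PP\big(|G_{i,j}|>\max(R,t/2)\big)\le4p\,e^{-R^2/(2C_0)}e^{-t^2/\tau^2}\le\rho p\,\PP(\tau|\gamma|>t).
\end{equation}
Take $R$ so large that $\rho\le1$. Let $\zeta_{i,j}\le\xi_{i,j}$ be the $\Ber(\rho p)$ variables obtained by thinning $\Xi$ independently, and let $\gamma_{i,j}$ be independent standard Gaussians, both for $i\le j$ and extended by symmetry. The variables $D_{i,j}$ and $\tau\gamma_{i,j}\zeta_{i,j}$ have symmetric laws, and by \eqref{eq:dom} the modulus of the second stochastically dominates that of the first. For convex $f$, the map $s\mapsto f(s)+f(-s)$ is nondecreasing on $[0,\infty)$. Replacing the entries one at a time, we obtain
\[
\EE e^{KdM(B)}\le\EE e^{KdM(\Gamma)},\qquad\Gamma_{i,j}:=\tau\gamma_{i,j}\zeta_{i,j}/\sqrt d .
\]

Condition on $\zeta$ and $\Xi$, and let $\Delta:=\max_i\sum_j\zeta_{i,j}$. As a function of $(\gamma_{i,j})_{i\le j}$, $M(\Gamma)$ is Lipschitz with constant at most $(2\tau^2\eta/d)^{1/2}$. By (F3), its mean is at most $C\tau(\sqrt\Delta+\sqrt{\log n})/\sqrt d$. So (F5) gives
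\[
\log\EE_\gamma e^{KdM(\Gamma)}\le CK\tau\big(\sqrt{d\Delta}+\sqrt{d\log n}\big)+K^2\tau^2d\eta\le d+o(d)+K_1\Delta+K_1d\eta,
\]
where $K_1$ depends on $K$ and $\tau$ but not on $R$. If $R$ is so large that $\rho\le e^{-2K_1}$, then
\[
\EE e^{2K_1\Delta}\le n\exp(\rho d\,e^{2K_1})\le ne^d .
\]
The Cauchy--Schwarz inequality and Lemma \ref{lem:eta} now give $\EE e^{KdM(\Gamma)}\le e^{3d/2+o(d)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Fix $K$ and choose $R$ as in Lemma \ref{lem:B}. We have $F_{\nu,y}(Y)\le F_{\nu,y}(A)+M(B)$. By Lemma \ref{lem:A} with $\eps/2$ in place of $\eps$, and by Markov's inequality for $M(B)$, the supremum in question is at most $e^{-\omega(d)}+e^{(2-K\eps/2)d}$ for large $n$. Since $K$ is arbitrary, the claim follows.
\end{proof}

\section{Large deviation upper bound}\label{sec:upper}

\subsection{Reduction to a fixed localised vector}

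\begin{proof}[Proof of Proposition \ref{prop:reduce}(b)]
Let $\nu:=(\mu+\lambda)/2$ and $\eps:=(\lambda-\nu)/4$. Let $\cE$ be the event that $\|X\|\le n^2$ and that $\la u,Xu\ra>\lambda$ for some unit vector $u$ whose first $k$ coordinates are the largest in modulus. We have $\PP(\|X\|>n^2)\le\PP(\max_{i,j}|G_{i,j}|>n)\le e^{-\omega(d)}$. So by permutation invariance,
\begin{equation}\label{eq:perm}
\PP(\lambda_X>\lambda)\le n^k\,\PP(\cE)+e^{-\omega(d)}.
\end{equation}

On $\cE$, the last $N$ coordinates of $u$ form a vector $w\in\cD$. Rounding the first $k$ coordinates towards zero gives a point $v$ of
\[
\cN:=\{v\in n^{-3}\mathbb Z^k:\|v\|\le1\},\qquad|\cN|\le(3n^3)^k .
\]
The vector $u':=(v,w)$ satisfies $\|u'\|\le1$ and $\|u'-u\|\le n^{-5/2}$, so $\la u',Xu'\ra\ge\lambda-2n^{-1/2}$. By \eqref{eq:block}, for large $n$,
\begin{equation}\label{eq:net}
3\eps\le\la u',(X-\nu)u'\ra\le\la v,X_{[k]}v\ra-\nu\|v\|^2+F_{\nu,\Xc v}(Y).
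\end{equation}

Now fix $v\in\cN$. The vector $\Xc v$ is independent of $Y$. By Proposition \ref{prop:flat} and Lemma \ref{lem:dilute}(c),
\[
F_{\nu,\Xc v}(Y)\le m(\mu)\|\Xc v\|^2+2\eps
\]
outside an event of probability $e^{-\omega(d)}$, uniformly in $v$. Together with \eqref{eq:net}, this inequality gives $T_\mu(v)\ge\nu\|v\|^2+\eps$. In that case $v\ne0$ and, by homogeneity, $T_\mu(v/\|v\|)>\mu$. Consequently $\PP(\cE)\le|\cN|\,(\pi_n(\mu)+e^{-\omega(d)})$. Since $n^k|\cN|=e^{o(d)}$ by \eqref{eq:k}, the claim follows from \eqref{eq:perm}.
\end{proof}

\subsection{The Laplace transform of the localised part}
Write again $m=m(\mu)$ and $\kappa=m^{-2}$. Fix $b>\beta$ and define
\[
\theta_0:=\frac1{2b},\qquad g(s):=\ell(s)+\kappa(\alpha/2-b)s^2 .
\]

\begin{Lem}\label{lem:laplace}
Uniformly in $\theta\in[0,\theta_0]$ and in unit vectors $v\in\RR^k$, with $a:=\|v\|_4^2\in(0,1]$,
\[
d^{-1}\log\EE e^{\theta dT_\mu(v)/m}\le\theta+\kappa b\theta^2+g(a\theta)+o(1).
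\]
\end{Lem}

\begin{proof}
The two terms of $T_\mu(v)$ are independent. For the first one, Lemma \ref{lem:dilute}(b) and the identity $\sum_{i\ne j}v_i^2v_j^2=1-a^2$ give
\begin{equation}\label{eq:lap1}
\begin{aligned}
\log\EE e^{\theta d\la v,X_{[k]}v\ra/m}
&=\sum_i\Lambda^p_{1,1}\big(\theta\sqrt d\,v_i^2/m\big)+\sum_{i<j}\Lambda^p_{1,2}\big(2\theta\sqrt d\,v_iv_j/m\big)\\
&\le d\big(\kappa\theta^2(\alpha a^2/2+b(1-a^2))+o(1)\big).
\end{aligned}
\end{equation}

For the second one, $d\|\Xc v\|^2$ is a sum of $N$ independent copies of $S^2$, where $S:=\sum_{j\le k}v_j\xi_{n,j}G_{n,j}$. Let $\gamma$ be an independent standard Gaussian variable, and set
\[
x_j:=\exp\big(\Lambda_{1,2}(\sqrt{2\theta}\,\gamma v_j)\big)-1\ge0 .
\]
Since $e^{\theta s^2}=\EE e^{\sqrt{2\theta}\gamma s}$, we have $\EE e^{\theta S^2}=\EE\prod_j(1+px_j)$ and $\EE x_j=L(\theta v_j^2)-1$.

Fix $\beta'\in(\beta,b)$, and fix $q$ so small that Lemma \ref{lem:dilute}(b) holds for $\beta'$. For $p\le q$, expanding the product and comparing the terms of degree at least two yields
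\[
\prod_j(1+px_j)\le1+p\sum_jx_j+\frac{p^2}{q^2}\prod_j(1+qx_j)\le1+p\sum_jx_j+\frac{p^2}{q^2}\,e^{\beta'\theta\gamma^2}.
\]
The last exponential has expectation at most $(1-\beta'/b)^{-1/2}$. Moreover $\sum_j|v_j|^{2r}\le a^r$ for $r\ge2$, so \eqref{eq:ell} gives
\[
\sum_j\EE x_j=\theta+\sum_j\ell(\theta v_j^2)\le\theta+\ell(a\theta).
\]
Therefore
\begin{equation}\label{eq:lap2}
\log\EE e^{\theta d\|\Xc v\|^2}\le N\big(\EE e^{\theta S^2}-1\big)\le d\big(\theta+\ell(a\theta)+O(p)\big).
\end{equation}
Adding \eqref{eq:lap1} and \eqref{eq:lap2} completes the proof.
\end{proof}

\subsection{Choice of the Chernoff parameter}

\begin{proof}[Proof of Proposition \ref{prop:pi} (upper bound)]
Let $f(\theta):=\kappa(\theta-b\theta^2)$. Since $\mu/m=1+\kappa$, Markov's inequality and Lemma \ref{lem:laplace} give
\begin{equation}\label{eq:chernoff}
d^{-1}\log\PP(T_\mu(v)>\mu)\le-\big(f(\theta)-g(a\theta)\big)+o(1),
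\end{equation}
uniformly in unit vectors $v$ and $\theta\in[0,\theta_0]$. The function $f$ increases on $[0,\theta_0]$ and has its global maximum $f(\theta_0)=\kappa/(4b)$ at $\theta_0$. The point $\theta_1$ of Lemma \ref{lem:dual} satisfies $f(\theta_1)-g(\theta_1)=\widehat I(\mu)$. We choose
\[
\theta:=\min(\theta_0,\theta_1/a).
\]

If $\theta=\theta_1/a$, then $\theta_1\le\theta\le\theta_0$, and so
\[
f(\theta)-g(a\theta)\ge f(\theta_1)-g(\theta_1)=\widehat I(\mu).
\]
Otherwise $\theta=\theta_0$ and $a\theta_0<\theta_1$. By \eqref{eq:ell}, $g(s)/s^2$ is nondecreasing in $s>0$, whence $g(a\theta_0)\le\max(0,g(\theta_1))$. Using $f(\theta_0)\ge f(\theta_1)$, we get
\[
f(\theta)-g(a\theta)\ge\min\big\{f(\theta_0),\,f(\theta_1)-g(\theta_1)\big\}=\min\big\{\kappa/(4b),\,\widehat I(\mu)\big\}.
\]
Thus \eqref{eq:chernoff} yields $\limsup d^{-1}\log\pi_n(\mu)\le-\min\{\kappa/(4b),\widehat I(\mu)\}$. Letting $b\downarrow\beta$ gives the bound $-I(\mu)$.
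\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lem:dual} and \ref{lem:tilt}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Write $m=m(\mu)$ and, for $\theta\in\RR$,
\[
\Psi(\theta):=(1+\kappa)\theta-\kappa\alpha\theta^2/2-L(\theta)+1 .
\]
On $[0,\infty)$ this is the function in the statement. It is concave, upper semicontinuous by Fatou's lemma, and finite near $0$ with $\Psi'(0)=\kappa>0$. As $\ell(\theta)\ge\theta^2/2$ for $\theta\ge0$, it tends to $-\infty$ at $+\infty$. So its maximum over $\RR$ is finite and attained at some $\theta_1>0$.

The constraint defining $\widehat I(\mu)$ reads $r/m+s=1+\kappa$. For any admissible pair $(r,s)$,
\[
\frac{r^2}{2\alpha}\ge\frac{r\theta_1}m-\frac{\kappa\alpha\theta_1^2}2,\qquad h_L(s)\ge\theta_1s-L(\theta_1)+1 .
\]
The right sides add up to $\Psi(\theta_1)$, so $\widehat I(\mu)\ge\Psi(\theta_1)$.

Conversely, take $r=\alpha\theta_1/m$ and $s=1+\kappa-\kappa\alpha\theta_1$. The optimality of $\theta_1$ says that $s$ is a subgradient of $L$ at $\theta_1$. Hence $s\ge L'(0)=1$, the pair is admissible, and both inequalities above are equalities.

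Finally, the maximum is a finite convex function of $\kappa\in(0,\infty)$, hence continuous, and $\kappa$ is continuous in $\mu$. So $\widehat I$ and $I$ are finite and continuous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
The function $\psi$ is convex. Given $x'>x$, choose $\theta>0$ with $\psi'(\theta)=x'$, and let $\mathbb Q_n$ have density proportional to $e^{\theta dU_n}$ with respect to $\PP$. For small $h$ of either sign,
\[
d^{-1}\log\EE_{\mathbb Q_n}e^{hdU_n}\to\psi(\theta+h)-\psi(\theta)=hx'+o(h).
\]
By Markov's inequality, $U_n\to x'$ in $\mathbb Q_n$-probability. For $0<\delta<x'-x$,
\[
\PP(U_n>x)\ge e^{-\theta d(x'+\delta)}\,\EE e^{\theta dU_n}\,\mathbb Q_n(|U_n-x'|<\delta).
\]
Letting $n\to\infty$ and then $\delta\to0$ gives the lower bound $-\psi^*(x')$. Since $\psi^*$ is finite and convex on $\RR$, it is continuous, and we may let $x'\downarrow x$.
\end{proof}

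\end{document}
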